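\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\it Proof}\rm.}{\hfill $\Box$\medskip}
\newenvironment{proofof}[1]{\bigskip\noindent{\it Proof of~#1.}\rm}{\hfill $\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{The magnetic Payne--P\'olya--Weinberger conjecture fails in every dimension $n\ge 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
Payne, P\'olya, and Weinberger conjectured that no ratio $\lambda_{k+1}/\lambda_k$ of consecutive Dirichlet eigenvalues exceeds the ratio $\lambda_2/\lambda_1$ of a ball. We show that the extension of this statement to magnetic Laplacians is false in every dimension $n\ge3$. It fails on every bounded open set, for all large $k$, with smooth vector potentials and no electric potential. For $k=1$ it remains true.

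The counterexamples come within $12/(5n^2)$ of the commutator bound $1+4/n$, whereas the ball misses that bound by an amount of order $n^{-5/3}$. An explicit example in $\R^3$ is obtained from a Dirac monopole at the center of a ball. The conjecture without a magnetic field is not decided here.
}
\end{abstract}

\section{Introduction}

The Dirichlet eigenvalues of a bounded open subset of $\R^n$ satisfy
\begin{equation}\label{ppw}
\frac{\lambda_{k+1}}{\lambda_k}\le 1+\frac4n\qquad (k\ge1).
\end{equation}
This is due to Payne, P\'olya, and Weinberger \cite{PPW} in the plane; see \cite{T} for higher dimensions and \cite{Y} for Yang's refinement. The Payne--P\'olya--Weinberger conjecture asserts that the best constant is the one given by the ball:
\begin{equation}\label{conj}
\frac{\lambda_{k+1}}{\lambda_k}\le K_n:=\frac{j_{n/2,1}^2}{j_{n/2-1,1}^2}\qquad(k\ge1),
\end{equation}
where $j_{\nu,s}$ is the $s$-th positive zero of the Bessel function $J_\nu$. Ashbaugh and Benguria proved \eqref{conj} for $k\le3$ \cite{AB1,AB2}. Song and Zhang recently added $k=4$ \cite{SZ}, and Huang, Song, Zhou, and Zou proved it for all $k$ when $n=2$ \cite{HSZZ}.

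Inequality \eqref{ppw} is a consequence of the commutation relations between the operator and the coordinate functions. A magnetic field does not change those relations, so \eqref{ppw} and Yang's inequality hold for all magnetic Laplacians \cite{HS,AH}. Chiti's comparison theorem, on which \cite{AB1} rests, also has a magnetic version \cite{FLM}. This raises two questions. Does \eqref{conj} hold in the presence of a magnetic field? If it does not, how much can \eqref{ppw} be improved? We know of no earlier answer to either question, nor of any earlier example with a ratio larger than $K_n$.

For $n\ge3$ we answer the first question in the negative, and we show that the possible improvement of \eqref{ppw} is less than $12/(5n^2)$. The construction is guided by the case of equality in the commutator argument, which is realized by Landau levels. In a Euclidean domain the gap between Landau levels is normally filled by edge states. On a closed surface there is no edge, as in Haldane's model \cite{Ha}. We therefore put the Landau levels on a flat torus, embed the torus almost isometrically by the Nash--Kuiper theorem, and thicken it in the one or two remaining directions. Only those directions fall short of equality. Kuiper's theorem has been used before to transfer spectra to hypersurfaces \cite{CDE}, and the use of strong fields as Dirichlet walls goes back to Hempel and Herbst \cite{HH}.

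Throughout, $\Omega\subset\R^n$ is nonempty, bounded, and open, and $A$ is a real, smooth, compactly supported $1$-form on $\R^n$. We write $D_\alpha=\partial_\alpha-iA_\alpha$ and $\nabla_A=(D_1,\dots,D_n)$. The operator $H_A$ associated with the form $\int|\nabla_Au|^2$ on $H^1_0(\Omega;\mathbb C)$ has eigenvalues
$$0<\lambda_1(\Omega,A)\le\lambda_2(\Omega,A)\le\cdots,$$
repeated according to multiplicity. We shall use the diamagnetic inequality $|\nabla|u||\le|\nabla_Au|$ \cite[Theorem 7.21]{LL}.

All line bundles are smooth and Hermitian, and carry a unitary connection $\nabla$. For such a bundle $L$ over a Riemannian manifold $M$ we set
$$\mu_j(M,L)=\inf_{V}\ \max_{0\ne s\in V}\frac{\int_M|\nabla s|^2}{\int_M|s|^2},$$
where $V$ runs over the $j$-dimensional spaces of smooth, compactly supported sections.

\section{Domains of $\R^n$, $n\ge3$}

Put
$$\varepsilon_n=\begin{cases}\dfrac13&\text{if $n$ is odd,}\\[2ex]
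\dfrac{4}{K_2-1}-2=0.5995\ldots&\text{if $n$ is even.}\end{cases}$$

\begin{theorem}\label{main}
Let $n\ge3$.
\begin{enumerate}
\item[(I)] The number
$$\mathcal R_{n,k}:=\sup_A\frac{\lambda_{k+1}(\Omega,A)}{\lambda_k(\Omega,A)}$$
is the same for all $\Omega\subset\R^n$, and $\mathcal R_{n,k}\le1+4/n$.
\item[(II)] $\displaystyle\liminf_{k\to\infty}\mathcal R_{n,k}\ge1+\frac4{n+\varepsilon_n}$.
\item[(III)] $\displaystyle K_n<1+\frac4{n+2/3}$.
\end{enumerate}
\end{theorem}

The upper bound in (I) is the known inequality \eqref{ppw}. The main assertion is (II). Since $\varepsilon_n<2/3$, it combines with (III) to give:

\begin{corollary}\label{false}
For each $n\ge3$ there is $k_0(n)$ such that, for every $k\ge k_0(n)$ and every $\Omega\subset\R^n$, some smooth vector potential $A$ satisfies
$$\lambda_{k+1}(\Omega,A)>K_n\,\lambda_k(\Omega,A).$$
\end{corollary}

The theorem also locates the best universal constant $\mathcal R_n:=\sup_k\mathcal R_{n,k}$.

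\begin{corollary}\label{sharp}
For $n\ge3$,
$$1+\frac4n-\frac{12}{5n^2}<\mathcal R_n\le1+\frac4n .$$
Moreover,
$$\frac{\mathcal R_n-K_n}{1+4/n-K_n}\longrightarrow1\qquad\text{as }n\to\infty.$$
\end{corollary}

For example, $11/5\le\mathcal R_3\le7/3$ while $K_3=2.0457\ldots$, and $1.869<\mathcal R_4\le2$ while $K_4=1.796\ldots$.

The proof uses two lemmas. The first allows us to work with an arbitrary line bundle, trivial or not, over an arbitrary subdomain.

\begin{lemma}\label{transfer}
Let $U$ be a nonempty open set with $\overline U\subset\Omega$, and let $L$ be a line bundle over $U$. For every $\ell\ge1$ and $\eta>0$ there is a vector potential $A$ such that
$$|\lambda_j(\Omega,A)-\mu_j(U,L)|<\eta\qquad(1\le j\le\ell).$$
\end{lemma}

\begin{proof}
{\it Step 1: trivializing the bundle.} For each $j\le\ell$, choose a $j$-dimensional space $V_j$ of compactly supported sections on which the Rayleigh quotient is less than $\mu_j(U,L)+\eta/2$. Let $S\subset U$ be a compact set containing all the supports.

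Choose a smooth section $\sigma$ of $L$ transverse to the zero section, and let $Z$ be its zero set. Take a smooth function $\zeta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon<1$ put
$$\theta_\epsilon=\zeta\!\left(\frac{\log|\sigma|}{\log\epsilon}\right),$$
with $\theta_\epsilon=0$ on $Z$. This function vanishes near $Z$ and tends to $1$ almost everywhere as $\epsilon\to0$. Near a point of $Z$, the real and imaginary parts of $\sigma$ in a unitary frame belong to a coordinate system. Consequently
$$\int_S|\nabla\theta_\epsilon|^2\le\frac{C}{\log^2\epsilon}\left(1+\int_{\epsilon^2}^{\epsilon}\frac{dr}{r}\right)\longrightarrow0 .$$
Thus $\theta_\epsilon s\to s$ in the form norm for every $s\in V_j$. Replacing $V_j$ by $\theta_\epsilon V_j$ with $\epsilon$ small, we may assume that all the sections are supported in an open set $W$ with smooth boundary and compact closure in $U\setminus Z$.

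On $U\setminus Z$ the unitary frame $\sigma/|\sigma|$ identifies $\nabla$ with $d-ia$, where $a$ is a smooth real $1$-form. Let $A^0$ be a smooth, compactly supported real $1$-form equal to $a$ on $\overline W$. The min--max principle gives
\begin{equation}\label{step1}
\mu_j(U,L)\le\lambda_j(W,A^0)<\mu_j(U,L)+\eta/2\qquad(j\le\ell).
\end{equation}

{\it Step 2: a magnetic wall.} Choose $\chi\in C_c^\infty(\R^n)$ with $\chi\ge0$, $\chi=0$ on $\overline W$, and $\chi>0$ on $\Omega\setminus\overline W$. The sets $\{\chi>0,\ \partial_1\chi+\tau\chi=0\}$, $\tau\in\R$, are pairwise disjoint, so we can fix $\tau$ for which the set has measure zero. Put
$$A^t=A^0+t\,\chi e^{\tau x_1}dx_2,\qquad \phi=(\partial_1\chi+\tau\chi)e^{\tau x_1}.$$
Then $A^t=A^0$ on $W$, and $\phi\ne0$ almost everywhere in $\Omega\setminus W$. We claim that for every $j$
\begin{equation}\label{wall}
\lambda_j(\Omega,A^t)\longrightarrow\lambda_j(W,A^0)\qquad(t\to\infty).
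\end{equation}
Together with \eqref{step1}, this proves the lemma.

Domain monotonicity gives $\lambda_j(\Omega,A^t)\le\lambda_j(W,A^0)$. For the lower bound, observe that the covariant derivatives of $A^t$ satisfy
$$[D_1,D_2]=-i(B^0+t\phi),\qquad B^0=\partial_1A^0_2-\partial_2A^0_1 .$$
For $u\in C_c^\infty(\Omega)$, integration by parts gives
$$\langle[D_1,D_2]u,\phi u\rangle=\langle D_1u,D_2(\phi u)\rangle-\langle D_2u,D_1(\phi u)\rangle .$$
It follows that
\begin{equation}\label{comm}
t\int_\Omega\phi^2|u|^2\le C\int_\Omega\left(|\nabla_{A^t}u|^2+|u|^2\right),
\end{equation}
with $C$ independent of $t$. By density, \eqref{comm} holds on $H^1_0(\Omega)$.

Take a sequence $t\to\infty$ realizing the lower limit of $\lambda_j(\Omega,A^t)$, and let $u_1^t,\dots,u_j^t$ be the first $j$ orthonormal eigenfunctions. Their energies are bounded. By the diamagnetic inequality, along a subsequence each $|u_p^t|$ converges to some $f_p$, weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. By \eqref{comm}, $f_p=0$ almost everywhere outside $W$. Since $\partial W$ is smooth, $f_p\in H^1_0(W)$.

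On $W$ the vector potential does not depend on $t$. Hence, along a further subsequence, $u_p^t$ converges to some $u_p$, weakly in $H^1(W)$ and strongly in $L^2(W)$. We have $|u_p|=f_p$, so $u_p$ has zero trace and belongs to $H^1_0(W)$. The $u_p$ are orthonormal, because the mass outside $W$ tends to zero. By weak lower semicontinuity, the Rayleigh quotient on their span is at most $\liminf\lambda_j(\Omega,A^t)$. This proves \eqref{wall}.
\end{proof}

The second lemma produces the large gaps. Write $n=2m+d$, with $d=1$ if $n$ is odd and $d=2$ if $n$ is even. Since $n\ge3$, we have $m\ge1$. Since $K_1=4$, in both cases
\begin{equation}\label{eps}
n+\varepsilon_n=2m+\frac4{K_d-1}.
\end{equation}

\begin{lemma}\label{shell}
Let $1<R<1+4/(n+\varepsilon_n)$. For every sufficiently large integer $N$ there are a bounded smooth domain $U_N\subset\R^n$ and a line bundle $L_N$ over it such that
$$\mu_{N^m+1}(U_N,L_N)>R\,\mu_{N^m}(U_N,L_N).$$
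\end{lemma}

\begin{proof}
{\it Step 1: the flat model.} The torus $\R^2/\mathbb Z^2$ carries a line bundle with constant magnetic field $b=2\pi N$. The eigenvalues of its connection Laplacian are the Landau levels $(2j+1)b$, $j\ge0$, each with multiplicity $N$; see, e.g., \cite{CdV}. Take the exterior tensor product of $m$ copies of this bundle, over the flat torus $T=\R^{2m}/\mathbb Z^{2m}$. Its lowest eigenvalue is $mb$, with multiplicity $N^m$, and its next eigenvalue is $mb+2b$.

Let $B_\rho\subset\R^d$ be the open ball of radius $\rho$ about the origin. Its first Dirichlet eigenvalue $e$ is simple, and its second is $K_de$. Choose $\rho=\rho_N$ so that
$$(K_d-1)\,e=2b .$$
Then $\rho_N\to0$ as $N\to\infty$.

Pull the bundle back to $M_N=T\times B_{\rho_N}$, equipped with the product metric $g$. Separation of variables gives
$$\mu_1=\dots=\mu_{N^m}=mb+\frac{2b}{K_d-1},\qquad \mu_{N^m+1}=\mu_{N^m}+2b .$$
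By \eqref{eps}, we therefore have, for every $N$,
\begin{equation}\label{model}
\frac{\mu_{N^m+1}}{\mu_{N^m}}=1+\frac{4}{2m+4/(K_d-1)}=1+\frac4{n+\varepsilon_n}.
\end{equation}

{\it Step 2: the embedding.} Fix $c>1$ such that
$$c^{-2(n+1)}\left(1+\frac4{n+\varepsilon_n}\right)>R .$$
The torus $T$ has a smooth embedding in $\R^{2m+1}$. Indeed, a $p$-torus in $\R^{p+1}$ has trivial normal bundle in $\R^{p+2}$, and the boundary of a small tube about it is a $(p+1)$-torus.

By the Nash--Kuiper theorem \cite{N,K}, a closed Riemannian $p$-manifold that embeds smoothly in $\R^{p+1}$ has an isometric $C^1$ embedding in $\R^{p+1}$. We apply this to $T$ and approximate in the $C^1$ norm. The result is a smooth embedding $f:T\to\R^{2m+1}$ whose induced metric lies between $c^{-1/2}$ and $c^{1/2}$ times the flat one. The map $f$ does not depend on $N$.

Let $\mathbf n$ be a unit normal field of $f$, and define $\Phi:T\times\R^d\to\R^n$ by
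$$\Phi(x,y)=\begin{cases}f(x)+y\,\mathbf n(x)&\text{if }d=1,\\ \bigl(f(x)+y_1\mathbf n(x),\,y_2\bigr)&\text{if }d=2.\end{cases}$$
Along $T\times\{0\}$, the pullback $g'$ of the Euclidean metric by $\Phi$ is the sum of the metric induced by $f$ and $|dy|^2$. So for all large $N$, the map $\Phi$ embeds $\overline{M_N}$, and $c^{-1}g\le g'\le c\,g$ on $M_N$.

Set $U_N=\Phi(M_N)$, and let $L_N$ be the bundle transported by $\Phi$. Passing from $g$ to $g'$ changes the volume element by a factor between $c^{-n/2}$ and $c^{n/2}$, and $|\nabla s|^2$ by a factor between $c^{-1}$ and $c$. Each $\mu_j$ therefore changes by a factor between $c^{-(n+1)}$ and $c^{n+1}$. The lemma follows from \eqref{model} and the choice of $c$.
\end{proof}

\begin{proofof}{Theorem~\ref{main}}
(I) Translations and dilations preserve eigenvalue ratios, provided the connection is transported along with the domain. Given any pair $(\Omega',A')$, we may thus assume that $\overline{\Omega'}\subset\Omega$. Lemma~\ref{transfer}, applied to the trivial bundle over $\Omega'$ with connection $d-iA'$, shows that the supremum for $\Omega$ is at least the supremum for $\Omega'$. By symmetry they are equal.

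For completeness we recall the proof of the upper bound \cite{HS,AH}. Let $u_p$ be orthonormal eigenfunctions, and put $X^\alpha_{pq}=\langle x_\alpha u_p,u_q\rangle$. From $(H_A-\lambda_p)(x_\alpha u_p)=-2D_\alpha u_p$ we obtain
$$\sum_q(\lambda_q-\lambda_p)|X^\alpha_{pq}|^2=1,\qquad\sum_q(\lambda_q-\lambda_p)^2|X^\alpha_{pq}|^2=4\|D_\alpha u_p\|^2 .$$
With $\Lambda=\lambda_{k+1}$, these identities give
$$\sum_{\alpha}\sum_{p\le k}\sum_q(\Lambda-\lambda_p)(\lambda_q-\lambda_p)(\lambda_q-\Lambda)|X^\alpha_{pq}|^2=\sum_{p\le k}(\Lambda-\lambda_p)\bigl((n+4)\lambda_p-n\Lambda\bigr).$$
On the left, the terms with $q\le k$ cancel in pairs and the others are nonnegative. If $n\Lambda>(n+4)\lambda_k$, the right side would be negative. This proves \eqref{ppw}.

\medskip\noindent
(II) Fix $R$ as in Lemma~\ref{shell}, and fix $N$ so large that the lemma applies to both $N$ and $N+1$. The integers $N^m$ and $(N+1)^m$ are coprime. Every sufficiently large $k$ can therefore be written as
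$$k=pN^m+q(N+1)^m$$
with integers $p,q\ge0$. Dilate $U_N$ and $U_{N+1}$ so that
$$\mu_{N^m}(U_N,L_N)=\mu_{(N+1)^m}(U_{N+1},L_{N+1})=1 .$$
Let $U$ be a disjoint union of $p$ translates of the first domain and $q$ translates of the second, and let $L$ be the corresponding bundle. Exactly $k$ eigenvalues of $(U,L)$ are at most $1$, and all the others exceed $R$. Thus $\mu_{k+1}(U,L)>R\,\mu_k(U,L)$.

After a further dilation and translation we have $\overline U\subset\Omega$, and Lemma~\ref{transfer} gives $\mathcal R_{n,k}>R$. Since $R$ can be taken arbitrarily close to $1+4/(n+\varepsilon_n)$, assertion (II) follows.

\medskip\noindent
(III) Put $\nu=n/2-1\ge1/2$ and $j=j_{\nu,1}$. Let $z$ be the normalized ground state of the unit ball, without magnetic field. The trial functions $x_\alpha z$ give
$$j_{\nu+1,1}^2-j^2\le\frac{n}{\int|x|^2z^2}.$$
By Schafheitlin's formula \cite[\S5.14]{W},
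$$\int|x|^2z^2=\frac{\int_0^1r^3J_\nu(jr)^2\,dr}{\int_0^1rJ_\nu(jr)^2\,dr}=\frac13\left(1+\frac{2(\nu^2-1)}{j^2}\right).$$
Since $2(\nu^2-1)=n(n-4)/2$, we find
\begin{equation}\label{Kn}
K_n-1\le\frac{3n}{j^2+n(n-4)/2}.
\end{equation}
It now suffices to prove
\begin{equation}\label{zero}
j^2>(\nu+1)(\nu+6)=\frac{n(n+10)}4,
\end{equation}
because \eqref{Kn} then gives $K_n-1<12/(3n+2)$.

Rayleigh's identity \cite[\S15.51]{W},
$$\sum_{s\ge1}j_{\nu,s}^{-6}=\frac1{32(\nu+1)^3(\nu+2)(\nu+3)},$$
implies $j^6>32(\nu+1)^3(\nu+2)(\nu+3)$. Moreover,
$$32(\nu+2)(\nu+3)-(\nu+6)^3=\nu^2(14-\nu)+52\nu-24,$$
which is positive for $1/2\le\nu\le14$. This proves \eqref{zero} in that range. For $\nu\ge14$ we use the bound $j>\nu+1.85\,\nu^{1/3}$, valid for all $\nu>0$ \cite{QW}. It gives
\begin{equation}\label{airy}
j^2>\nu^2+3.7\,\nu^{4/3}>\nu^2+8\nu>(\nu+1)(\nu+6).
\end{equation}
\end{proofof}

\begin{proofof}{Corollary~\ref{sharp}}
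Since $\varepsilon_n<3/5$, assertions (I) and (II) give
$$0\le1+\frac4n-\mathcal R_n\le\frac{4\varepsilon_n}{n(n+\varepsilon_n)}<\frac{12}{5n^2}.$$
By \eqref{Kn} and the first inequality in \eqref{airy}, we have $4/(K_n-1)\ge n+n^{1/3}$ for all large $n$. Hence $1+4/n-K_n\ge n^{-5/3}$ for all large $n$, and the stated limit follows.
\end{proofof}

\section{A monopole in the three-dimensional ball}

The Nash--Kuiper theorem gives no explicit value of $k_0(n)$. In dimension three, a counterexample with a small index can be computed by separating variables.

\begin{theorem}\label{monopole}
For every $\Omega\subset\R^3$ there is a smooth vector potential $A$ such that
$$\frac{\lambda_{26}(\Omega,A)}{\lambda_{25}(\Omega,A)}>2.06>K_3 .$$
\end{theorem}

\begin{proof}
Let $U=\{0<|x|<1\}$. Let $L$ be the radial pullback of the line bundle of degree $2q$ over $\mathbb S^2$, with its connection of constant curvature. This is the field of a Dirac monopole at the origin. On $\mathbb S^2$, the connection Laplacian has eigenvalues $l(l+1)-q^2$ with multiplicities $2l+1$, where $l=q,q+1,\dots$ \cite{WY}. The numbers $\mu_j(U,L)$ are therefore
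$$j_{\nu,s}^2,\qquad\nu^2=(l+\tfrac12)^2-q^2,\quad l=q,q+1,\dots,\quad s\ge1,$$
each pair $(l,s)$ being counted $2l+1$ times.

Take $q=12$. For $l=12$ we get $\nu=7/2$, with multiplicity $25$. For $l=13$ we get $\nu^2=153/4$. Hence
$$\mu_1=\dots=\mu_{25}=j_{7/2,1}^2,\qquad\mu_{26}=\min\left\{j_{7/2,2}^2,\ j_{\sqrt{153}/2,1}^2\right\}.$$
The number $j_{\nu,1}^2$ is the lowest Dirichlet eigenvalue of $-d^2/dr^2+(\nu^2-\frac14)r^{-2}$ on $(0,1)$. Since $r^{-2}\ge1$ there,
\begin{equation}\label{order}
j_{\nu',1}^2\ge j_{\nu,1}^2+\nu'^2-\nu^2\qquad(\nu'\ge\nu\ge0).
\end{equation}
The tabulated zeros
$$j_{7/2,1}=6.98793\ldots,\qquad j_{7/2,2}=10.4171\ldots,\qquad j_{6,1}=9.9361\ldots$$
now give
$$\mu_{25}<48.84,\qquad\mu_{26}\ge\min\left\{j_{7/2,2}^2,\ j_{6,1}^2+\tfrac94\right\}>100.97 .$$
Thus $\mu_{26}/\mu_{25}>2.06$. Move $U$ into $\Omega$ by a dilation and a translation, and apply Lemma~\ref{transfer}.
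\end{proof}

\section{The first two eigenvalues}

The failure of \eqref{conj} does not occur at the first index. This is to be expected from \cite{AB1} and \cite{FLM}, and we claim no novelty for it. The short proof below combines the trial functions of Ashbaugh and Benguria with the quadratic-form identity of Song and Zhang \cite[Proposition 3.2]{SZ}.

\begin{proposition}\label{first}
For $n\ge2$ and all $\Omega$ and $A$, one has $\lambda_2(\Omega,A)\le K_n\lambda_1(\Omega,A)$.
\end{proposition}

\begin{proof}
Put $\nu=n/2-1$, $\alpha=j_{\nu,1}$, $\beta=j_{\nu+1,1}$, and $\delta=\beta^2-\alpha^2$. After a dilation we may assume $\lambda_1=\alpha^2$. Let $u$ be a corresponding eigenfunction, and put $f=|u|$.

The quotient $J_{\nu+1}(\beta r)/J_\nu(\alpha r)$ extends analytically to $[0,1]$, increases there, and has zero derivative at $r=1$ \cite{AB1}. Let $g$ be its multiple with $g(1)=1$, extended by $1$ for $r>1$. Put $G(x)=g(|x|)\,x/|x|$. The function
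$$a\longmapsto\int f(x)^2\int_0^{|x-a|}g(r)\,dr\,dx$$
attains a minimum on $\R^n$. Taking a minimizer as the origin, we have $\int Gf^2=0$. The components of $Gu$ are then orthogonal to $u$, and the variational principle gives
\begin{equation}\label{gap}
(\lambda_2-\beta^2)\int g^2f^2\le\int Ff^2,\qquad F:=|\nabla G|^2-\delta g^2 .
\end{equation}
Outside the unit ball $B$ we have $F=(n-1)|x|^{-2}-\delta$, which is nonpositive by \eqref{order}.

Inside $B$, let $z=|x|^{-\nu}J_\nu(\alpha|x|)$, $P=\nabla z/z$, and $\psi=1-g^2\ge0$. Then
$$\operatorname{div}P+|P|^2=-\alpha^2,\qquad\operatorname{div}(z^2\nabla G)=-\delta z^2G,$$
and the second equation gives $F=-\frac12\Delta\psi-P\cdot\nabla\psi$. Since $\psi$ vanishes to second order on $\partial B$, the zero extensions of $\psi$ and $\psi P$ are respectively $C^{1,1}$ and Lipschitz, and $\psi|P|^2$ is bounded. Testing the eigenvalue equation with $\psi u$ and using the diamagnetic inequality, we get
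$$\int\psi|\nabla f|^2\le\int\psi|\nabla_Au|^2=\int_B\left(\alpha^2\psi+\tfrac12\Delta\psi\right)f^2 .$$
An integration by parts now yields
$$0\le\int_B\psi\,|\nabla f-fP|^2=\int\psi|\nabla f|^2+\int_B\left(P\cdot\nabla\psi-\alpha^2\psi\right)f^2\le-\int_BFf^2 .$$
The right side of \eqref{gap} is therefore nonpositive, and $\lambda_2\le\beta^2$.
\end{proof}

\begin{remark}\rm
Our examples use the magnetic field in an essential way, and they leave \eqref{conj} undecided for $A=0$ and $n\ge3$. They do show that a proof in those dimensions, or even a proof of $\lambda_{k+1}/\lambda_k\le1+4/n-cn^{-5/3}$ for all $k$ and all large $n$, must use a property of the Laplacian that magnetic Laplacians lack. The commutator sum rules and the diamagnetic inequality alone cannot suffice.
\end{remark}

\begin{remark}\rm
We have not determined $\mathcal R_n$ exactly, and the magnetic problem in the plane is not settled here. For $n=1$ and $n=2$, the expression $1+4/(n+\varepsilon_n)$ equals $K_n$, which is the sharp constant without a field. It would be interesting to know whether it equals $\mathcal R_n$ in every dimension, and in particular whether $\mathcal R_3=11/5$.
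\end{remark}

\end{document}
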